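\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}

\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}\def\N{{\mathbb N}}\def\PP{{\mathbb P}}
\def\cC{{\mathcal C}}\def\cR{{\mathcal R}}\def\cL{{\mathcal L}}
\def\fm{{\mathfrak m}}\def\fn{{\mathfrak n}}
\def\Hom{\operatorname{Hom}}\def\Ext{\operatorname{Ext}}
\def\End{\operatorname{End}}\def\Gr{\operatorname{Gr}}
\def\Sh{\operatorname{Sh}}\def\inn{\operatorname{in}}
\def\add{\operatorname{add}}\def\udim{\underline{\dim}\,}

\begin{document}

\title[Prime elements of the dual semicanonical basis]{Stability and prime
elements of the dual semicanonical basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geiss, Leclerc and Schr\"oer conjectured that every primitive element of
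Lusztig's dual semicanonical basis is prime, and proved this for cluster
variables. We prove the conjecture for all unipotent subgroups of tame type,
and hence for the whole basis in types $A_5$ and $D_4$. We also prove it for
every component containing a stable module, for every rigid module in a
category $\cC_w$ and, in acyclic type, for every Schur root whose entries have
greatest common divisor at most two. The general conjecture is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Lusztig \cite{Lusztig} constructed the semicanonical basis of the enveloping
algebra $U(\fn)$ of the positive part of a symmetric Kac--Moody algebra. The
dual basis $\{\rho_Z\}$ of the polynomial ring $\cR=U(\fn)^*_{\rm gr}$ is
indexed by the irreducible components $Z$ of the varieties of nilpotent modules
over the preprojective algebra. A basis element different from $1$ is
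\emph{primitive} if it is not a product of two or more basis elements different
from $1$. In that case $Z$ is \emph{indecomposable}, that is, its general module
is indecomposable \cite{GLS05}.The converse concerns factors which need not belong to the basis. In
\cite[Section 8]{GLS13}, Geiss, Leclerc and Schr\"oer conjectured that primitive
elements are prime in $\cR$. They proved it for the cluster variables of the
categories $\cC_w$, where $w$ lies in the Weyl group. This covers the whole
basis in types $A_n$ with $n\le4$. Irreducibility of the $F$-polynomials of
cluster variables was later obtained in the factorial case by Garcia Elsener,
Lampe and Smertnig \cite{GELS}, and in general by Cao, Keller and Qin
\cite{CKQ}. These results concern cluster variables only, and so do not reach
components without a dense orbit.

Such components can be studied through stability. The $\C^*$-action on a direct
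sum makes the Euler characteristics of its flag varieties multiplicative. A
stable module has no proper non-zero submodule of its own slope, and this
restricts all factorizations, whether or not they come from a direct sum. For
rigid modules we use instead the multiplication formula given by integration
over projectivized extension spaces. Tame and acyclic type are defined in
Section \ref{prelim}.

\begin{Thm}\label{main}
Let $Z$ be an indecomposable component. Then $\rho_Z$ is prime in $\cR$ in each
of the following cases.
\begin{enumerate}
\item $Z$ contains a module which is stable for some weight.
\item The general module of $Z$ is a rigid object of some $\cC_w$.
\item The general module of $Z$ lies in a category $\cC_w$ of tame type.
\item The general module of $Z$ lies in a category $\cC_w$ of acyclic type, and
the associated Schur root $\beta$ satisfies $\gcd(\beta)\le2$.
\end{enumerate}
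In particular, the conjecture holds in types $A_5$ and $D_4$.
\end{Thm}

In (2) the module is not assumed to be reachable by mutations. For some roots
we also remove the bound in (4), see Corollary \ref{twowild}. These results fall
short of the full conjecture. Even for a wild Kronecker quiver, we do not prove
the analogue of (4) for roots with $\gcd(\beta)\ge3$.

\subsection{}
Section \ref{prelim} collects the facts on semicanonical bases that we need.
Stable components are treated in Section \ref{stable} and rigid ones in Section
\ref{rigid}. In Section \ref{poly} we give irreducibility criteria for
$F$-polynomials. Section \ref{appl} applies them to tame and acyclic type, and
ends with an example for the Kronecker quiver with four arrows.

\section{Preliminaries}\label{prelim}

\subsection{}
We work over $\C$, and $\chi$ denotes the Euler characteristic. Let $Q$ be a
finite quiver without oriented cycles, with vertex set $I$ and preprojective
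algebra $\Lambda$. All $\Lambda$-modules are finite-dimensional and nilpotent.
For a word $\mathbf i=i_1\cdots i_l$ in $I$, let $\mathcal F_{\mathbf i}(X)$ be
the variety of composition series $0=X_0\subset\dots\subset X_l=X$ with
$X_k/X_{k-1}\cong S_{i_k}$.

Let $\Sh$ be the shuffle algebra on $I$. It is an $\N I$-graded polynomial ring,
and deconcatenation $\Delta:\Sh\to\Sh\otimes\Sh$ is an algebra homomorphism.
Dualizing the surjection from the free algebra onto $U(\fn)$ embeds $\cR$ in
$\Sh$. The image is spanned by the elements
$$\delta_X=\sum_{\mathbf i}\chi(\mathcal F_{\mathbf i}(X))\,\mathbf i,$$
and $\rho_Z=\delta_X$ for general $X\in Z$, see \cite{Lusztig,GLS05}. Passing to
the fixed points of the $\C^*$-action which scales one summand gives
$\delta_{X\oplus Y}=\delta_X\delta_Y$.

\begin{Thm}[\cite{GLS07}]\label{mult}
Denote the middle term of an extension class $\varepsilon$ by $E_\varepsilon$.
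Then
$$\dim\Ext^1_\Lambda(X,Y)\;\delta_X\delta_Y
=\int_{\PP\Ext^1_\Lambda(X,Y)}\delta_{E_\varepsilon}\,d\chi
+\int_{\PP\Ext^1_\Lambda(Y,X)}\delta_{E_\varepsilon}\,d\chi ,$$
where both integrands take only finitely many values.
\end{Thm}

We shall also use that $\Ext^1_\Lambda(X,Y)$ and $\Ext^1_\Lambda(Y,X)$ have the
same dimension.

\subsection{}
For a module $M$ over a basic finite-dimensional algebra with $n$ simple
modules, put
$$F_M(y)=\sum_{e\in\N^n}\chi(\Gr_e(M))\,y^e,$$
where $\Gr_e(M)$ is the variety of submodules with dimension vector $e$. Let
$\theta$ be a linear form on dimension vectors. A module $M$ with $\theta(M)=0$
is \emph{$\theta$-semistable} if $\theta(U)\le0$ for every submodule $U$. It is
\emph{$\theta$-stable} if it is non-zero and the inequality is strict for
$0\ne U\ne M$. Stability is an open condition \cite{King}.

\subsection{}
Let $w$ be a Weyl group element of length $r$, and let $\cC_w$ be the associated
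category of $\Lambda$-modules. We use the following results.

\smallskip\noindent
(a) \cite{BIRS,GLS11} The category $\cC_w$ is closed under extensions, Frobenius
and stably $2$-Calabi--Yau. Every indecomposable rigid object is a summand of a
basic cluster-tilting object $T=T_1\oplus\dots\oplus T_r$. An object $Y$ lies in
$\add T$ if and only if $\Ext^1_\Lambda(T,Y)=0$. We number the summands so that
$T_{n+1},\dots,T_r$ are the projective objects of $\cC_w$, and write
$x_i=\delta_{T_i}$. The quiver of $T$ has no loops or $2$-cycles. For $k\le n$,
the mutation $\mu_kT$ replaces $x_k$ by an element $x'_k$, and $x_kx'_k$ is a
sum of two different monomials in the other variables. We call $T$
\emph{reachable} if it is obtained by mutations from the object attached to a
reduced expression of $w$.

\smallskip\noindent
(b) \cite{GLS11,GLS13} The $\delta_X$ with $X\in\cC_w$ span a polynomial ring
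$\cR_w$ in $r$ variables, and $\cR$ is a polynomial ring over $\cR_w$. The
$\rho_Z$ whose general module lies in $\cC_w$ form a basis of $\cR_w$. For
$i>n$, we have $x_i\rho_Z=\rho_{Z'}$, where the general module of $Z'$ is
$T_i\oplus X$ with $X$ general in $Z$. If $T$ is reachable, then
$x_1,\dots,x_r$ are pairwise non-associate primes of $\cR_w$.

\smallskip\noindent
(c) \cite{GLS12} Let $T$ be reachable, let $(b_{ik})$ be its $r\times n$
exchange matrix, and let $A_T=\underline{\End}(T)^{\rm op}$ be its stable
endomorphism algebra. For $X\in\cC_w$, put $M=\Ext^1_\Lambda(T,X)$. Then
\begin{equation}\label{char}
\delta_X=x^{a(X)}F_M(\hat y_1,\dots,\hat y_n),\qquad
\hat y_k=\prod_{i=1}^r x_i^{b_{ik}},
\end{equation}
for some $a(X)\in\Z^r$. Setting $x_{n+1}=\dots=x_r=1$ gives the cluster
character of the stable category. Suppose that $X$ is general in an
indecomposable component and is not in $\add T$. Then $M$ is general in an
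indecomposable \emph{strongly reduced} component of $A_T$-modules. This means
that the codimension of its orbit in that component is
$\dim\Hom(\tau^{-1}M,M)$. This number is zero exactly when $X$ is rigid.

\smallskip
We say that $\cC_w$ is of \emph{tame type} if $A_T$ is tame or
representation-finite for all reachable $T$. It is of \emph{acyclic type} if
$A_T$ is hereditary for some reachable $T$. In the latter case, the module $M$
at the end of (c) is a general representation whose dimension vector is a Schur
root. This is the root in Theorem \ref{main}(4).

Since $\cR_w$ is factorial and $\cR$ is polynomial over it, an irreducible
element of $\cR_w$ is prime in $\cR$.

\begin{Lemma}\label{frozen}
Let $Z$ be an indecomposable component whose general module is a non-projective
object of $\cC_w$. Then none of $x_{n+1},\dots,x_r$ divides $\rho_Z$.
\end{Lemma}
\begin{proof}
Suppose that $\rho_Z=x_if$ with $i>n$, and expand $f$ in the basis of $\cR_w$.
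By (b), $\rho_Z$ is a linear combination of basis elements whose general
modules have the summand $T_i$. It must be one of them, a contradiction.
\end{proof}

\section{Components containing a stable module}\label{stable}

\subsection{}
Fix a linear form $\theta$ on $\Z I$, and evaluate it on words through their
degrees. For $0\ne f\in\Sh$, let $v(f)$ be the largest value of $\theta$ on a
prefix of a word occurring in $f$. The empty prefix and the whole word are
allowed. Grade $\Sh\otimes\Sh$ by the value of $\theta$ on the first factor.
Then $v(f)$ is the top degree of $\Delta(f)$. As $\Sh\otimes\Sh$ is a domain,
\begin{equation}\label{val}
v(fg)=v(f)+v(g).
\end{equation}

Let $\Sh_\theta$ be spanned by the words $\mathbf i$ with
$\theta(\mathbf i)=v(\mathbf i)=0$. By \eqref{val} it is a subalgebra. The
component of $\Delta$ in degree zero,
$$\Delta_\theta(\mathbf i)
=\sum_{\mathbf i=\mathbf j\mathbf k,\ \theta(\mathbf j)=0}
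\mathbf j\otimes\mathbf k,$$
maps $\Sh_\theta$ to $\Sh_\theta\otimes\Sh_\theta$. It is multiplicative, because
$\Delta(\Sh_\theta)$ has no components of positive degree.

\subsection{}
The next proof uses the standard fact that, in characteristic zero, a non-zero
coproduct-primitive element of a connected commutative Hopf algebra is
indecomposable \cite{MM}. We include the argument.

\begin{Prop}\label{stableprime}
If $Z$ contains a $\theta$-stable module, then $\rho_Z$ is irreducible in $\Sh$,
and therefore prime in $\cR$.
\end{Prop}
\begin{proof}
Write $\rho=\rho_Z=\delta_X$ with $X$ general, hence stable. The degree of a
prefix of a word occurring in $\rho$ is the dimension vector of a submodule of
$X$. Thus $\rho\in\Sh_\theta$ and
\begin{equation}\label{prim}
\Delta_\theta(\rho)=\rho\otimes1+1\otimes\rho .
\end{equation}

Suppose that $\rho=fg$ with $f,g$ non-constant. Both factors are homogeneous.
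Since $v\ge0$, formula \eqref{val} gives $v(f)=v(g)=0$. Hence $\theta(\deg f)$
and $\theta(\deg g)$ are at most zero. Their sum is zero, so both vanish.
Therefore $f$ and $g$ belong to the ideal $\fm$ of $\Sh_\theta$ spanned by its
non-empty words.

Choose $k\ge2$ with $\rho\in\fm^k\setminus\fm^{k+1}$. Let $\psi$ be
$\Delta_\theta$ followed by multiplication. It is an algebra endomorphism of
$\Sh_\theta$, and $\psi(h)-2h\in\fm^2$ for every $h\in\fm$. So $\psi$ acts as
$2^k$ on $\fm^k/\fm^{k+1}$. But \eqref{prim} gives $\psi(\rho)=2\rho$, a
contradiction.
\end{proof}

This proves Theorem \ref{main}(1). Representations of $Q$ with a fixed dimension
vector form a component of the nilpotent variety, and a general representation
of a Schur root is stable for some weight \cite{Schofield,King}. We obtain the
following, with no condition on divisibility.

\begin{Cor}
For every Schur root $\beta$ of $Q$, the basis element attached to the component
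of representations of $Q$ with dimension vector $\beta$ is prime.
\end{Cor}

\section{Rigid components}\label{rigid}

\subsection{}
Let $T$ be any basic cluster-tilting object of $\cC_w$. We recall how the
Laurent property follows from the multiplication formula.

\begin{Lemma}\label{laurent}
The elements $x_1,\dots,x_r$ are algebraically independent, and
$$\cR_w\subseteq\cL_T:=\C[x_1^{\pm1},\dots,x_r^{\pm1}].$$
\end{Lemma}
\begin{proof}
We show that $\delta_Y\in\cL_T$ for $Y\in\cC_w$, by induction on
$\dim\Ext^1(T,Y)$. If this number is zero, then $Y\in\add T$ and $\delta_Y$ is a
monomial. Otherwise choose $k$ with $\Ext^1(T_k,Y)\ne0$. A non-split sequence
$0\to Y\to E\to T_k\to0$ yields an exact sequence
$$\Hom(T,T_k)\longrightarrow\Ext^1(T,Y)\longrightarrow\Ext^1(T,E)
\longrightarrow0$$
whose first map is non-zero. Hence $\dim\Ext^1(T,E)<\dim\Ext^1(T,Y)$. For a
non-split sequence $0\to T_k\to E\to Y\to0$, the same inequality follows by
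applying $\Hom(-,T)$ and using Ext-symmetry. Theorem \ref{mult} now gives
$x_k\delta_Y\in\cL_T$. Algebraic independence follows because $\cR_w$ has
transcendence degree $r$.
\end{proof}

\subsection{}
With this lemma, the argument of \cite{GLS13} for cluster variables applies to
all rigid objects.

\begin{Prop}\label{rigidprime}
If $X\in\cC_w$ is indecomposable and rigid, then $\delta_X$ is prime.
\end{Prop}
\begin{proof}
For projective $X$ this is part of (b). Otherwise choose $T$ with $T_1=X$, and
suppose that $x_1=fg$ in $\cR_w$. Both factors are units of $\cL_T$, so they are
scalar multiples of Laurent monomials. For $2\le k\le n$ they are also units of
$\cL_{\mu_kT}$. In that ring $x_k$ is not a unit, by the exchange relation,
whereas all other $x_i$ are units. Thus $x_k$ occurs in neither factor.

After rescaling and possibly exchanging $f$ and $g$, we have
$$f=x_1^ap,\qquad g=x_1^{1-a}p^{-1},\qquad a\le0,$$
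where $p$ is a Laurent monomial in $x_{n+1},\dots,x_r$. If $a<0$, then
$x_1^{-a}f=p$ makes $x_1$ a unit of $\cL_{\mu_1T}$, which is false. Hence $f=p$.
Its exponents are non-negative by (b), and they vanish by Lemma \ref{frozen}.
\end{proof}

This proves Theorem \ref{main}(2).

\section{Irreducibility of $F$-polynomials}\label{poly}

\subsection{}
We use the classical method of restricting a factorization to a face of the
Newton polytope \cite{Ostrowski}. For the relation between the faces of
$F$-polynomials and stability, see also \cite{Fei}. For a non-zero polynomial
$f$, let $\inn_\theta(f)$ be the sum of its terms on whose exponents $\theta$ is
largest. This operation is multiplicative.

Let $M\ne0$ have dimension vector $\gamma$, and write
$$F_M=f_1\cdots f_s,\qquad f_j\text{ irreducible},\quad f_j(0)=1 .$$
Let $d_j\in\N^n$ record the degree of $f_j$ in each variable. Then
$\sum d_j=\gamma$. The coefficients of the monomials $y^{d_j}$ in $f_j$ have
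product $1$, the coefficient of $y^\gamma$ in $F_M$. So they are all non-zero.

\begin{Lemma}\label{face}
If $M$ is $\theta$-semistable, then $\inn_\theta(f_j)$ contains both $1$ and
$y^{d_j}$, for every $j$. Moreover:
\begin{enumerate}
\item If $M$ is $\theta$-stable, then $s\le\gcd(\gamma)$.
\item If $M$ is $\theta$-stable and $s=\gcd(\gamma)=2$, then $f_1$ and $f_2$ are
complex conjugate, and their initial forms are $1\pm\sqrt{-1}\,y^{\gamma/2}$.
\item If $M$ is a non-split extension of two $\theta$-stable modules with
linearly independent dimension vectors, then $s=1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The maximum of $\theta$ on the exponents of $f_j$ is non-negative, since
$f_j(0)=1$. These maxima add up to zero, so each is zero. Thus
$\theta(d_j)\le0$ for all $j$. As $\sum\theta(d_j)=0$, we get $\theta(d_j)=0$.
This proves the first assertion. In particular, no $\inn_\theta(f_j)$ is a unit
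of the Laurent polynomial ring.

Let $M$ be stable, and put $c=\gcd(\gamma)$ and $z=y^{\gamma/c}$. Then
$$\inn_\theta(F_M)=1+z^c=\prod_{\zeta^c=(-1)^{c+1}}(1+\zeta z).$$
Each factor is irreducible because $\gamma/c$ is indivisible. This gives (1).
If $s=c=2$, the initial forms are those stated in (2). Complex conjugation
permutes $f_1,f_2$ and exchanges their initial forms, so it exchanges $f_1$ and
$f_2$.

In (3), $M$ has exactly one proper non-zero submodule of weight zero. Call its
dimension vector $\alpha$. Then $\inn_\theta(F_M)=1+y^\alpha+y^\gamma$, with
$\alpha,\gamma$ linearly independent. For a suitable $N\ge1$, there is a lattice
containing $\Z^n$ with a basis that includes $\alpha/N$ and $\gamma/N$. In its
group algebra our trinomial is the irreducible Fermat polynomial $1+u^N+v^N$.
Non-units remain non-units in this larger ring. Hence $s=1$.
\end{proof}

\subsection{}
We first consider path algebras.

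\begin{Prop}\label{hered}
Let $M$ be a general representation of a Schur root $\beta$ of a quiver without
oriented cycles. If $\gcd(\beta)\le2$, then $F_M$ is irreducible over $\C$.
\end{Prop}
\begin{proof}
The representation $M$ is stable for some weight. By Lemma \ref{face}(1) and
(2), it suffices to show that the coefficient of $y^{d_j}$ in $f_j$ is $1$.

Number the vertices so that each arrow goes from a larger to a smaller vertex.
For a polynomial $f$ with degree vector $d=(d(1),\dots,d(n))$, let $f^{(k)}$ be
the sum of its terms whose exponents $e$ satisfy
$$e(i)=d(i)\quad(i<k),\qquad e(i)=0\quad(i>k).$$
The operation $f\mapsto f^{(k)}$ is multiplicative. The spaces $M_i$ for $i<k$,
together with any subspace of $M_k$, form a subrepresentation. Therefore
\begin{equation}\label{edge}
F_M^{(k)}=\prod_{i<k}y_i^{\beta(i)}\cdot(1+y_k)^{\beta(k)} .
\end{equation}
It follows that $f_j^{(k)}$ is a non-zero scalar multiple of
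$\prod_{i<k}y_i^{d_j(i)}(1+y_k)^{a_j}$. Here $a_j\le d_j(k)$ and
$\sum_j a_j=\beta(k)=\sum_jd_j(k)$, so $a_j=d_j(k)$. Thus the monomials
$\prod_{i<k}y_i^{d_j(i)}$ and $\prod_{i\le k}y_i^{d_j(i)}$ have the same
coefficient in $f_j$. Starting from $f_j(0)=1$ and letting $k$ run from $1$ to
$n$ proves the claim.
\end{proof}

\subsection{}
For a tame algebra we allow divisible dimension vectors, and use instead that
the $g$-vector is indivisible.

\begin{Prop}\label{tame}
Let $T$ be reachable, and suppose that $A=A_T$ is tame. Let $M$ be general in an
indecomposable strongly reduced component without a dense orbit. Then $F_M$ is
irreducible over $\C$.
\end{Prop}
\begin{proof}
By tameness, the orbit of $M$ has codimension one, and $\tau M\cong M$ by
Crawley-Boevey's theorem \cite{CB}. Hence
$$\dim\End(M)=\dim\Hom(\tau^{-1}M,M)=1.$$
Let $P_1\to P_0\to M\to0$ be a minimal projective presentation, and put
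$g=[P_0]-[P_1]\in\Z^n$. Since $\tau M\cong M$,
\begin{equation}\label{g}
g(k)=\dim\Hom(M,S_k)-\dim\Hom(S_k,M).
\end{equation}
More generally, the Auslander--Reiten formula gives
$$g\cdot\udim U=\dim\Hom(M,U)-\dim\Hom(U,M)$$
for every $A$-module $U$. The right side vanishes for $U=M$. For a proper
non-zero submodule $U$ it is negative, because $\End(M)=\C$ forces
$\Hom(M,U)=0$. So $M$ is $g$-stable, as in \cite{CKW}.

Next, $g$ is indivisible. Indeed, the orbit codimension also equals
$\dim\Hom(M,\tau M)$. By \cite{Plamondon}, the presentation of $M$ is therefore
a general presentation of weight $g$, and it is indecomposable. Over a tame
algebra, two general presentations of the same weight have no extensions
between them \cite{PY}. If $g=cg'$ with $c\ge2$, the decomposition theorem of
\cite{DF} would make a general presentation of weight $g$ a direct sum of $c$
presentations of weight $g'$. This is impossible.

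As $A$ is $2$-Calabi--Yau tilted, the expression
$$\dim\Hom(S_k,M)-\dim\Ext^1(S_k,M)-\dim\Hom(M,S_k)+\dim\Ext^1(M,S_k)$$
is an integral linear function of $\gamma=\udim M$, by \cite{Palu}. Its last two
terms add up to $-g(k)$. So do its first two terms, because a minimal injective
copresentation of $M\cong\tau M$ is $\nu P_1\to\nu P_0$, where $\nu$ is the
Nakayama functor. Thus $\gcd(\gamma)$ divides every entry of $2g$, and
$\gcd(\gamma)\le2$.

Suppose that $F_M$ is reducible. By Lemma \ref{face}, $F_M=f\bar f$, where $f$
has degree vector $\gamma/2$. The quiver of $A$ has no loops. Setting all
variables except $y_k$ equal to zero in $F_M$ therefore gives
$(1+y_k)^{\dim\Hom(S_k,M)}$. This is a product of two conjugate polynomials, so
$\dim\Hom(S_k,M)$ is even. The reciprocal polynomial $y^\gamma F_M(y^{-1})$ is
also a product of two conjugate polynomials. The same substitution in it shows
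that $\dim\Hom(M,S_k)$ is even. By \eqref{g}, all entries of $g$ are even, a
contradiction.
\end{proof}

\section{Application to tame and acyclic type}\label{appl}

\subsection{}
It remains to pass from $F$-polynomials to elements of $\cR_w$.

\begin{Lemma}\label{transfer}
Let $T$ be reachable, $X\in\cC_w$ and $M=\Ext^1_\Lambda(T,X)$. If $F_M$ is
irreducible, then $\delta_X$ is irreducible in $\cL_T$. If in addition no $x_i$
divides $\delta_X$ in $\cR_w$, then $\delta_X$ is prime.
\end{Lemma}
\begin{proof}
For the seed of a reduced expression, the exchange matrix has a triangular
$n\times n$ submatrix with diagonal entries $\pm1$; it pairs consecutive
occurrences of the same letter \cite{BFZ}. A mutation multiplies the exchange
matrix on both sides by invertible integer matrices. Hence, in every reachable
seed, the columns are part of a basis of $\Z^r$. Thus
$\hat y_1,\dots,\hat y_n$ are part of a system of Laurent coordinates on
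$\cL_T$. Since $F_M(0)=1$, the first assertion follows from \eqref{char}.

In a factorization of $\delta_X$ in $\cR_w$, one factor is therefore a scalar
multiple of a Laurent monomial. By (b) its exponents are non-negative, and by
assumption they vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $X\in Z$ be general. By Proposition \ref{rigidprime} we may assume that $X$
is not rigid. By (c) and Proposition \ref{tame}, its $F$-polynomial is
irreducible in every reachable seed. Fix such a seed $T$. In view of Lemmas
\ref{frozen} and \ref{transfer}, we need only exclude $x_k\mid\delta_X$ for
$k\le n$.

In $\cL_{\mu_kT}$, the element $x_k$ is a unit times $1+\hat y'_k$, where the
prime refers to the seed $\mu_kT$. If $x_k$ divides $\delta_X$, then $1+y_k$
divides the irreducible polynomial $F_{M'}$, where
$M'=\Ext^1_\Lambda(\mu_kT,X)$. Hence $F_{M'}=1+y_k$ and $M'$ is simple. Its orbit
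is then dense in its component, so $X$ is rigid by (c). This is a contradiction.
\end{proof}

For Dynkin $Q$ and the longest element $w_0$, the category $\cC_{w_0}$ consists
of all $\Lambda$-modules. In types $D_4$ and $A_5$, the algebras $A_T$ are
Jacobian algebras of non-degenerate potentials \cite{BIRSm} on quivers of the
tubular mutation types $E_6^{(1,1)}$ and $E_8^{(1,1)}$, respectively
\cite{GLS05}. These algebras are tame \cite{GLaS}. This proves the last
assertion of Theorem \ref{main}.

\subsection{}
In acyclic type, divisibility by the cluster variables can be excluded within
one seed.

\begin{Prop}\label{acyclic}
Let $T$ be reachable with $A_T$ hereditary. Let $X\in\cC_w$ be general in an
indecomposable component, with $X\notin\add T$, and put $M=\Ext^1_\Lambda(T,X)$.
If $F_M$ is irreducible, then $\delta_X$ is prime.
\end{Prop}
\begin{proof}
Again it suffices to exclude $\delta_X=x_kf$ with $k\le n$ and $f\in\cR_w$. Put
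$\beta=\udim M$. By the Caldero--Chapoton formula \cite{CC,Palu}, the exponent
of $x_k$ in the term of \eqref{char} indexed by $e$ is
$$-\langle e,\udim S_k\rangle-\langle\udim S_k,\beta-e\rangle,$$
where $\langle-,-\rangle$ is the Euler form. On all the terms of \eqref{edge},
this exponent is $-\beta(k)$.

Let $c$ be the coefficient of $x_k^{-\beta(k)}$ in $\delta_X$, viewed as a
Laurent polynomial in the remaining variables. It is also the coefficient of
$x_k^{-\beta(k)-1}$ in $f$. Now $f$ belongs to both $\cL_T$ and $\cL_{\mu_kT}$,
and $x_kx'_k$ is a monomial in the remaining variables times $1+\hat y_k$.
Comparing the two expansions shows that $(1+\hat y_k)^{\beta(k)+1}$ divides $c$.

Group the monomials of $c$ according to their classes modulo powers of
$\hat y_k$. Each group must be divisible by $(1+\hat y_k)^{\beta(k)+1}$. The
$\hat y_i$ are algebraically independent, so \eqref{edge} shows that one group
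is a monomial times $(1+\hat y_k)^{\beta(k)}$. This is a contradiction.
\end{proof}

Propositions \ref{hered} and \ref{acyclic} give Theorem \ref{main}(4). The third
part of Lemma \ref{face} supplies roots of arbitrary divisibility.

\begin{Cor}\label{twowild}
In the situation of Proposition \ref{acyclic}, suppose that the vertices of the
quiver of $A_T$ are partitioned as $I'\sqcup I''$, with no arrow from $I'$ to
$I''$. If the restrictions of $\beta=\udim M$ to $I'$ and $I''$ are both Schur
roots, then $\delta_X$ is prime.
\end{Cor}
\begin{proof}
The restriction $M'$ of $M$ to $I'$ is a subrepresentation. Both $M'$ and $M/M'$
are general representations of Schur roots, so they are stable for weights
supported on $I'$ and $I''$, respectively. Both are stable for the sum of these
weights. Their dimension vectors are linearly independent, and the extension
does not split because $M$ is indecomposable. Apply Lemma \ref{face}(3) and
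Proposition \ref{acyclic}.
\end{proof}

If both restrictions have negative Tits form, then so does $\beta$. All positive
multiples of these three roots are then Schur roots \cite{Schofield}, and the
corollary applies to every positive multiple of $\beta$.

\subsection{}
The following example shows the role of the frozen variables in Lemma
\ref{transfer}.

Take the quiver with four arrows $1\to2$, and let $M$ be a general
representation of the Schur root $(2,2)$. A subrepresentation of dimension
vector $(1,1)$ would be a common zero of four general forms of bidegree $(1,1)$
on $\PP^1\times\PP^1$. So there is none, and hence none of dimension vector
$(1,0)$, $(2,0)$ or $(2,1)$. The remaining Grassmannians are points or
projective lines, and
\begin{align*}
F_M&=1+2y_2+y_2^2+2y_1y_2^2+y_1^2y_2^2\\
&=(1+y_2+y_1y_2)^2-2y_1y_2 .
\end{align*}
For $\theta(e)=e(1)-e(2)$, the initial form is $1+y_1^2y_2^2$, which is
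reducible. Nevertheless $F_M$ is irreducible by Proposition \ref{hered}, and the
corresponding dual semicanonical basis element is prime.

Now set the frozen variables equal to $1$. We get $\hat y_1=x_2^{4}$ and
$\hat y_2=x_1^{-4}$, so $\hat y_1\hat y_2$ becomes a square. Writing
$h=1+x_1^{-4}+x_1^{-4}x_2^4$, we find
$$F_M(\hat y_1,\hat y_2)
=\bigl(h-\sqrt2\,x_1^{-2}x_2^{2}\bigr)\bigl(h+\sqrt2\,x_1^{-2}x_2^{2}\bigr).$$
Thus the coefficient-free generic character of this Schur root is a reducible
Laurent polynomial.

\begin{thebibliography}{99}

\bibitem{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Cluster algebras
III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).

\bibitem{BIRS} A. Buan, O. Iyama, I. Reiten and J. Scott, \emph{Cluster
structures for 2-Calabi--Yau categories and unipotent groups}, Compos. Math. 145
(2009).

\bibitem{BIRSm} A. Buan, O. Iyama, I. Reiten and D. Smith, \emph{Mutation of
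cluster-tilting objects and potentials}, Amer. J. Math. 133 (2011).

\bibitem{CC} P. Caldero and F. Chapoton, \emph{Cluster algebras as Hall algebras
of quiver representations}, Comment. Math. Helv. 81 (2006).

\bibitem{CKQ} P. Cao, B. Keller and F. Qin, \emph{The valuation pairing on an
upper cluster algebra}, arXiv:2204.09576.

\bibitem{CKW} C. Chindris, R. Kinser and J. Weyman, \emph{Module varieties and
representation type of finite-dimensional algebras}, Int. Math. Res. Not. (2015).

\bibitem{CB} W. Crawley-Boevey, \emph{On tame algebras and bocses}, Proc. London
Math. Soc. 56 (1988).

\bibitem{DF} H. Derksen and J. Fei, \emph{General presentations of algebras},
Adv. Math. 278 (2015).

\bibitem{Fei} J. Fei, \emph{Combinatorics of $F$-polynomials}, Int. Math. Res.
Not. (2023).

\bibitem{GELS} A. Garcia Elsener, P. Lampe and D. Smertnig, \emph{Factoriality
and class groups of cluster algebras}, arXiv:1712.06512.

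\bibitem{GLaS} C. Geiss, D. Labardini-Fragoso and J. Schr\"oer, \emph{The
representation type of Jacobian algebras}, Adv. Math. 290 (2016).

\bibitem{GLS05} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Semicanonical bases
and preprojective algebras}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

\bibitem{GLS07} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Semicanonical bases
and preprojective algebras II: A multiplication formula}, Compos. Math. 143
(2007).

\bibitem{GLS11} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Kac--Moody groups
and cluster algebras}, Adv. Math. 228 (2011).

\bibitem{GLS12} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Generic bases for
cluster algebras and the Chamber Ansatz}, J. Amer. Math. Soc. 25 (2012).

\bibitem{GLS13} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Factorial cluster
algebras}, Doc. Math. 18 (2013), arXiv:1110.1199.

\bibitem{King} A. King, \emph{Moduli of representations of finite dimensional
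algebras}, Quart. J. Math. 45 (1994).

\bibitem{Lusztig} G. Lusztig, \emph{Semicanonical bases arising from enveloping
algebras}, Adv. Math. 151 (2000).

\bibitem{MM} J. Milnor and J. Moore, \emph{On the structure of Hopf algebras},
Ann. of Math. 81 (1965).

\bibitem{Ostrowski} A. Ostrowski, \emph{On multiplication and factorization of
polynomials I}, Aequationes Math. 13 (1975).

\bibitem{Palu} Y. Palu, \emph{Cluster characters for 2-Calabi--Yau triangulated
categories}, Ann. Inst. Fourier 58 (2008).

\bibitem{Plamondon} P.-G. Plamondon, \emph{Generic bases for cluster algebras
from the cluster category}, Int. Math. Res. Not. (2013).

\bibitem{PY} P.-G. Plamondon and T. Yurikusa, \emph{Tame algebras have dense
$g$-vector fans}, with an appendix by B. Keller, Int. Math. Res. Not. (2023).

\bibitem{Schofield} A. Schofield, \emph{General representations of quivers},
Proc. London Math. Soc. 65 (1992).

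\end{thebibliography}

\end{document}
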